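\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}

\newcommand{\levy}{L\'{e}vy }
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\1}{{\bs 1}}
\newcommand{\pii}{{\bs \pi}}
\newcommand{\uX}{\underline X}
\newcommand{\uG}{\underline G}
\newcommand{\uJ}{\underline J}
\newcommand{\ind}[1]{\mbox{\rm 1}_{\{#1\}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Ballot theorem and conditioning]{A ballot theorem and conditioning for Markov additive processes with arbitrary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a non-lattice Markov additive process with finitely many phases and study the event that it stays non-negative for a long time. No assumption is made on moments or tails. For every oscillating process we show that a bridge of length $t$ from level $x$ to level $y$ stays non-negative with probability asymptotic to $V(x)V^*(y)/t$, where $V$ and $V^*$ are renewal functions. There is a companion result for drifting processes. As an application we determine exactly when the Yaglom limit exists, and we find the limits of the process conditioned to stay non-negative up to time~$t$. For a \levy process these conditioned laws always converge, possibly to a defective limit. With two phases they may fail to converge, and then their limit points are described by the mean times spent in the different phases.
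\end{abstract}

\maketitle

\section{Introduction}
Splitting at the infimum and time reversal give a complete description of a Markov additive process (MAP) conditioned to stay positive until it is killed, see~\cite{ivanovs}. Without killing, the natural thing to do is to condition on survival up to a deterministic time $t$ and let $t\to\infty$. One then has to compare probabilities which tend to zero, and splitting alone does not achieve this. The problem is mentioned, and left aside, in~\cite[Sec.\ 3.2]{ivanovs}.

For random walks and \levy processes this problem has been studied for fifty years, see e.g.~\cite{iglehart,keener,bertoin_doney,hirano,kyprianou_palm,denisov_shneer} and the recent account~\cite{denisov_wachtel}. The usual tool is Spitzer's identity, combined with precise asymptotics for the marginal distributions. Accordingly, the local limit theorems, and the results for processes drifting to $-\infty$, assume a domain of attraction, a Cram\'er-type condition or a regular tail. For MAPs there is a second obstacle, since Spitzer's identity is known only under a commutativity condition~\cite{klusik_palm}.

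The aim of this work is to remove all these assumptions. The marginal distributions may have no tractable asymptotics at all, and yet the \emph{relative} cost of staying non-negative is universal. To the best of our knowledge this is new already for \levy processes.

\subsection{Overview of the results}
We assume only that the process can move in both directions and is non-lattice. We write $\uX_t=\inf_{s\le t}X_s$.
\begin{itemize}
\item \emph{Ballot theorem}, Section~\ref{sec:ballot}:
\begin{itemize}
\item If $X$ oscillates, then for every bounded interval $I\subset[0,\infty)$
\[t\,\p_{x,i}(\uX_t\ge0\mid X_t\in I,J_t=j)\to V_i(x)\,\frac1{|I|}\int_IV^*_j(y)\D y,\]
see Theorem~\ref{thm:ballot}. The constant is identified exactly.
\item Exponential tilting reduces a drifting process either to the above case, or to a drifting process with a heavy tail. The latter is treated in Theorem~\ref{thm:drift}.
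\end{itemize}
\item \emph{Conditioning}, Section~\ref{sec:cond}, for $X$ not drifting to $+\infty$:
\begin{itemize}
\item The law of $(X_t,J_t)$ given $\{\uX_t\ge0\}$ converges if and only if $X$ drifts to $-\infty$ and has a positive exponential moment. Otherwise it escapes to infinity. See Theorem~\ref{thm:cond}.
\item The same theorem gives the limit of the conditioned path. It exists for all \levy processes, and for all MAPs which oscillate after tilting.
\item In the remaining case the limit points are indexed by weights on the phases. Section~\ref{sec:example} shows that there can be several of them, which has no counterpart for \levy processes.
\end{itemize}
\item \emph{Tools}:
\begin{itemize}
\item Section~\ref{sec:split} replaces Spitzer's identity by an exact formula obtained by splitting twice. It contains the product of the Wiener-Hopf factors in the reversed order. We only need the trace of this product.
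\item Sections~\ref{sec:free} and~\ref{sec:above} pass to the limit in this formula, by inserting and exchanging short pieces of the path.
\item Section~\ref{sec:excessive} identifies the possible limits.
\end{itemize}
\end{itemize}

\section{Preliminaries and notation}
Let $(X,J)$ be a non-defective MAP. The phase $J$ is an irreducible chain on a finite set $E$, with stationary row vector $\pii$. We write $\p_{x,i}$ for the law started at $(x,i)$, and $\p_i=\p_{0,i}$. As usual $\e[\,\cdot\,;J_t]$ is the matrix with entries $\e_i(\,\cdot\,;J_t=j)$, and $\e[e^{\alpha X_t};J_t]=e^{\Psi(\alpha)t}$. Basic facts can be found in~\cite[Ch.\ XI]{APQ}.

Let $\tau=\inf\{t\ge0:X_t<0\}$, and let $\bs\tau=(\tau_j)_{j\in E}$ be the vector of times spent in the different phases up to $\tau$. Put
\[Q_th(x,i)=\e_{x,i}(h(X_t,J_t);\uX_t\ge0),\qquad S_t(x,i)=\p_{x,i}(\uX_t\ge0).\]
Functions on $[0,\infty)\times E$ are also viewed as column vectors $h(x)$, and they vanish for $x<0$. A finite $h\ge0$ is \emph{excessive} if $Q_th\le h$ for all $t$, and \emph{invariant} if equality holds. A function $f$ on $\R$ is \emph{regular} if it is a.e.\ continuous and $|f(y)|\le ce^{-\beta|y|}$ for some $c,\beta>0$. Constants in $\lesssim$ and $\asymp$ never depend on the time variables.

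\subsection{Assumptions and tilting}
Fix a phase $o$. A piece of the path which starts and ends in phase $o$ is a \emph{loop}. The values of $X$ at those integer times when $J=o$ form a random walk, which we call the \emph{sampled walk}. We say that $X$ oscillates, or drifts to $\pm\infty$, when this walk does. Throughout we assume:
\begin{itemize}
\item[(A1)] the step of the sampled walk takes both signs with positive probability;
\item[(A2)] under $\p_o$ the law of $X_1$ on $\{J_1=o\}$ is not carried by a set $c+d\mathbb Z$.
\end{itemize}
For a \levy process this excludes only monotone processes, and lattice compound Poisson processes with a linear drift (possibly zero). By repeating a loop with positive increment we find $x_0\ge1$ with the following property: for every $L$ there is $\ell$ such that
\begin{equation}\label{eq:up}
\p_i(\uX_\ell\ge-x_0,\ X_\ell\ge L,\ J_\ell=j)>0\qquad\text{for all }i,j.
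\end{equation}

For real $\alpha$ let $\kappa(\alpha)$ be the Perron-Frobenius eigenvalue of $\Psi(\alpha)$, with $\kappa(\alpha)=\infty$ if some entry is infinite. The function $\kappa$ is convex and lower semicontinuous, and $\kappa(0)=0$. It tends to infinity at $\pm\infty$ by (A1), and it is strictly convex where finite by (A2). Let $\gamma$ be its minimizer and $\lambda=\kappa(\gamma)$. We call the process \emph{centred} if $\gamma=0$. If $\gamma>0$ then $X$ drifts to $-\infty$, and if $\gamma<0$ then it drifts to $+\infty$. So every oscillating process is centred. So is every process which drifts to $-\infty$ and has no positive exponential moments.

Let $\bs v$ be the positive right eigenvector of $\Psi(\gamma)$. The density
\[e^{\gamma(X_t-X_0)-\lambda t}\,v_{J_t}/v_{J_0}\]
defines the law $\p^\gamma$ of a centred MAP, which again satisfies (A1) and (A2). If $\gamma>0$, its mean drift is $\kappa'(\gamma-)\le0$.

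\subsection{Time reversal}
Let $\p^*$ be the law of the MAP with exponent $\Delta_\pii^{-1}\Psi(-\alpha)^T\Delta_\pii$, where $\Delta_\pii$ is the diagonal matrix built from $\pii$. This is the dual process of~\cite[Sec.\ 4]{ivanovs} with its sign changed. For every path functional $\Phi\ge0$,
\begin{equation}\label{eq:rev}
\pi_i\,\e_i\big(\Phi\{(X_{(t-s)-}-X_t,J_{(t-s)-}),s\le t\};J_t=j\big)=\pi_j\,\e_j^*(\Phi;J_t=i).
\end{equation}
Starred quantities refer to $\p^*$. The sampled walk under $\p^*$ is distributed as the negative of the original one, and $\kappa^*(\alpha)=\kappa(-\alpha)$.

\subsection{Splitting at the infimum}\label{sec:split}
Kill the process at an independent exponential time $\zeta$ of rate one, and put $X_\zeta=\infty$. Let $\uX$ be the overall infimum, and let $\uG\in[0,\zeta]$ be the last time at which $X_t\wedge X_{t-}=\uX$. Let $\uJ$ be $J_{\uG}$ if $X_{\uG}=\uX$, and $J_{\uG-}$ otherwise. We use the following result.

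\begin{proposition}[{\cite[Sec.\ 3.1 and 5]{ivanovs}}]\label{prop:split}
Given $\{\uJ=j\}$, the triple $(\zeta-\uG,X_{\zeta-}-\uX,J_{\zeta-})$ is independent of $(\uG,\uX)$, and its law does not depend on $J_0$.
\end{proposition}

Define matrices of measures on $[0,\infty)^2$ by
\begin{align*}
M_{ij}(\D s,\D a)&=e^s\,\p_i(\uG\in\D s,-\uX\in\D a,\uJ=j),\\
N_{jk}(\D r,\D b)&=e^r\,\p(\zeta-\uG\in\D r,X_{\zeta-}-\uX\in\D b,J_{\zeta-}=k\mid\uJ=j).
\end{align*}
A short life without a phase switch has positive probability, and so
\begin{equation}\label{eq:diag}
M_{jj}([0,1]^2)>0,\qquad N_{jj}([0,1]^2)>0\qquad\text{for all }j.
\end{equation}
For the unkilled process Proposition~\ref{prop:split} says that, for $F\ge0$,
\begin{equation}\label{eq:WH}
\int_0^\infty\e[F(t,-\uX_t,X_t-\uX_t);J_t]\D t=\iint F(s+r,a,b)M(\D s,\D a)N(\D r,\D b).
\end{equation}
For $q\ge0$ put
\[U^q(x)=\int e^{-qs}M(\D s,[0,x]),\qquad W^q(y)=\int e^{-qr}N(\D r,[0,y]),\]
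and $M^q=U^q(\infty)$, $N^q=W^q(\infty)$. The functions $U=U^0$ and $W=W^0$ are the \emph{renewal matrices}; the same letters denote the corresponding measures. By~\eqref{eq:WH},
\begin{equation}\label{eq:green}
\Big(\e_{x,i}\int_0^\tau e^{-qt}\ind{J_t=j}\D t\Big)_{ij}=U^q(x)N^q,\qquad M^qN^q=(q\mathbb I-\Psi(0))^{-1},
\end{equation}
where $q>0$ in the second formula. In particular, $M^q$ and $N^q$ are finite and invertible for $q>0$.

Now we multiply the factors in the reversed order. Let $C(\D u,\D z)$ be the image of the matrix product $N(\D r,\D b)M(\D s,\D a)$ under $(u,z)=(r+s,b-a)$. The trace of a product does not depend on the order, and so~\eqref{eq:WH} gives
\begin{equation}\label{eq:trace}
\tr C(\D u,\D z)=\D u\sum_j\p_j(X_u\in\D z,J_u=j).
\end{equation}
For a path on $[0,t]$ started at $0$, let $A_u=-\uX_u$ and $B_u=X_t-\inf_{[u,t]}X$. Define
\[\rho_t(F)=\frac1t\int_0^t\e[F(A_u,B_u,X_t);J_t]\D u.\]

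\begin{proposition}\label{prop:twice}
For non-negative $g$ and $F$,
\begin{multline}\label{eq:twice}
\int_0^\infty g(t)\,t\rho_t(F)\D t\\
=\iiint g(s+u+r)F(a,b,z-a+b)\,M(\D s,\D a)C(\D u,\D z)N(\D r,\D b).
\end{multline}
Moreover, for $x\ge0$,
\begin{equation}\label{eq:killed}
\e_{x,i}(f(X_t);\uX_t\ge0,J_t=j)=\rho_t\big(\ind{a\le x}\ind{b\le x+y}f(x+y)\big)_{ij},
\end{equation}
where $(a,b,y)$ are the arguments of the test function.
\end{proposition}
\begin{proof}
The left side of~\eqref{eq:twice} is an integral over the lengths of two consecutive pieces of the path. Use the Markov property between them and apply~\eqref{eq:WH} to each piece. This gives the product $MNMN$, whose two middle factors form $C$. For~\eqref{eq:killed} note that, for every $u$, we have $\uX_t\ge-x$ if and only if $A_u\le x$ and $B_u\le x+X_t$.
\end{proof}

\section{The free process}\label{sec:free}
In Sections~\ref{sec:free}--\ref{sec:ballot} the process is centred. Our two scales are
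\[p(t)=\tfrac12\,\e_\pii e^{-|X_t|},\qquad m(t)=\frac{p(t)}{1+t}.\]
They are positive and continuous, and $p^*=p$ by~\eqref{eq:rev}.

\subsection{Inserting a loop}
Fix $s>0$ and a set $\Lambda$ of loops of length $s$ with $\p_o(\Lambda)>0$. For a path $\omega$ of length $t+s$, write $\theta_v\omega\in\Lambda$ if the increments and phases on $[v,v+s]$ form a loop in $\Lambda$. In this case let $\omega^v$ be the path of length $t$ obtained by cutting out this loop.

\begin{lemma}\label{lem:insert}
For every $\ep>0$ there is $c>0$ such that the following holds for all large $t$. Let $I\subset[0,t]$ be an interval of length at least $t/2$, and let $\Phi,\Phi'$ be $[0,1]$-valued functionals of paths of lengths $t$ and $t+s$. If $\Phi(\omega^v)\le\Phi'(\omega)$ whenever $v\in I$ and $\theta_v\omega\in\Lambda$, then
\[\e_i\Phi\le(1+\ep)\e_i\Phi'+e^{-ct}.\]
If instead $\Phi(\omega^v)\ge\Phi'(\omega)$ for all such $v$, then $\e_i\Phi'\le(1+\ep)\e_i\Phi+e^{-ct}$.
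\end{lemma}
\begin{proof}
Let $Z$ and $Z'$ be the averages over $v\in I$ of $\p_o(\Lambda)\ind{J_v=o}$ and of $\ind{\theta_v\omega\in\Lambda}$. The Markov property at $v$ and $v+s$ gives
\[\frac1{|I|}\,\e_i\int_I\Phi(\omega^v)\ind{\theta_v\omega\in\Lambda}\D v=\e_i(\Phi Z).\]
Hence $\e_i(\Phi Z)\le\e_i(\Phi'Z')$ in the first case, and the opposite holds in the second.

Both $Z$ and $Z'$ lie in $[0,1]$. It suffices to show that, for any $\eta>0$, they are within $\eta$ of $\pi_o\p_o(\Lambda)$ outside an event of exponentially small probability. Group the times $v$ by their residue modulo $s$. Along a residue class, $(\ind{\theta_v\omega\in\Lambda},J_{v+s})$ is a finite Markov chain with one recurrent class. Its averages obey the law of large numbers with an exponential bound, uniformly in the residue. By Markov's inequality, the proportion of exceptional residues is small outside an exponentially unlikely event. This proves the claim for both $Z$ and $Z'$.
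\end{proof}

\subsection{Ratio limits}
The next result is the analogue for MAPs of the ratio limit theorems of~\cite{chung_erdos,stone}.

\begin{proposition}\label{prop:ratio}
We have $p(t)=e^{-o(t)}$ and $p(t+s)\sim p(t)$ for each $s$. Also $p(t+s)\asymp p(t)$ uniformly in $s\in[0,1]$. For every regular $f$,
\[\e_i(f(X_t);J_t=j)/p(t)\to\pi_j\int_\R f(y)\D y.\]
\end{proposition}
\begin{proof}
Write $\mu_t(f)=\e_i(f(X_t);J_t=j)$ and $f_z=f(\cdot+z)$. Let $\mathcal F$ be the class of bounded positive functions whose logarithm is Lipschitz.

First we show that $\mu_t(f)=e^{-o(t)}$ for $f\in\mathcal F$. Kill the process at the first jump exceeding $n$ in absolute value, and let $\kappa_n$ be the corresponding eigenvalue. For large $n$ it is smooth, convex and tends to infinity at $\pm\infty$. Since $\kappa_n\uparrow\kappa$, compactness gives $\min\kappa_n\uparrow\min\kappa=0$. Tilting the killed process at the minimizer $\alpha_n$ produces a non-defective MAP of zero mean. By its law of large numbers, for any $\eta>0$ and large $t$,
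\[\p_i(|X_t|\le\eta t,J_t=j)\gtrsim e^{(\kappa_n(\alpha_n)-\eta|\alpha_n|)t}.\]
Let $\eta\downarrow0$ and then $n\to\infty$ to obtain the claim.

Let $z$ be in the support of $X_s$ on $\{J_s=o\}$ under $\p_o$. Apply Lemma~\ref{lem:insert} to the loops with $|X_s-z|\le\eta$, and let $\eta\downarrow0$. This gives $\mu_{t+s}(f)\sim\mu_t(f_z)$ for $f\in\mathcal F$. The set of $z$ such that $\mu_t(f_z)\sim\mu_t(f)$ for all $f\in\mathcal F$ is a closed group. It contains all differences of points of the above support for $s=1$, so it equals $\R$ by (A2). Consequently $\mu_{t+s}(f)\sim\mu_t(f)$ as well. The uniform bound on $p$ follows from $p(t)\lesssim p(t+s)\lesssim p(t+1)$, which holds for $s\in[0,1]$ by the Markov property.

For $f(y)=e^{-\beta|y|}$ we have $f_z+f_{-z}=2\cosh(\beta z)f$ on $\{|y|\ge z\}$. Hence
\begin{equation}\label{eq:tight}
\limsup_{t\to\infty}\mu_t(f\ind{|y|\ge z})/\mu_t(f)\le1/\cosh(\beta z).
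\end{equation}
As $\mu_t/p(t)$ is bounded on compacts, this shows that $\mu_t(f)=O(p(t))$ for every $\beta>0$.

Take a sequence along which $\mu_t/p(t)$ converges vaguely for all $i,j$. If $\varphi\ge0$ is Lipschitz with compact support, then $e^{-|y|}+\varphi\in\mathcal F$. So the limit is translation invariant, say $w_{ij}\D y$, and it is unchanged when time is shifted by one. Fatou's lemma gives $w\ge e^{\Psi(0)}w$ and $w\ge we^{\Psi(0)}$. By irreducibility $w_{ij}=c\pi_j$. The bound $\mu_t(e^{-\beta|y|/2})=O(p(t))$ extends the convergence to regular $f$, and $f=e^{-|y|}$ gives $c=1$.
\end{proof}

\subsection{Bridges do not concentrate}
No rate is available in Proposition~\ref{prop:ratio}. Nevertheless, the following bound is universal.

\begin{proposition}\label{prop:spread}
For all $s,t\ge0$ we have $p(s)p(t)\lesssim p(s+t)/\sqrt{1+s\wedge t}$.
\end{proposition}
\begin{proof}
We may assume that $s\le t$ are large integers. Under $\p_o$ the event
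\[D=\{J_s=o,\ |X_s|\le1,\ |X_{s+t}-X_s|\le1\}\]
has probability of order $p(s)p(t)$. Given $(J_n)_{n\in\mathbb N}$, the increments of $X$ over the intervals $[n-1,n]$ are independent. Those over loops have a common non-degenerate law. Choose $\eta>0$ so that this law gives mass at most $1-\eta$ to every closed interval of length $2\eta$.

Let $l=\lfloor\pi_o\p_o(J_1=o)s/2\rfloor$. Pair the first $l$ unit loops in $[0,s]$ with the first $l$ unit loops in $[s,s+t]$. Call the path \emph{good} if these loops exist and the two increments differ by more than $\eta$ in at least $\eta l/2$ pairs. The second part has too few loops with probability at most $e^{-ct}$. Given a second part with enough loops, the first part fails with probability at most $e^{-cs}$. Hence
\[\p_o(D,\text{ not good})\lesssim p(s)e^{-ct}+e^{-cs}p(t),\]
which is at most $\p_o(D)/2$ for large $s$.

Now condition on $(J_n)$, on the unpaired increments and on the unordered pairs. This determines $X_{s+t}$ and whether the path is good. Then $X_s$ is a constant plus a sum of independent fair signs multiplied by the half-differences of the pairs. On a good path, the Littlewood-Offord inequality of Erd\H os~\cite{erdos} bounds the conditional probability of $\{|X_s|\le1\}$ by $c_\eta/\sqrt l$. Thus $\p_o(D,\text{ good})\lesssim\p_o(|X_{s+t}|\le2)/\sqrt s$.
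\end{proof}

Taking $s=t$ gives $p(t)\lesssim(1+t)^{-1/4}$, and so $\sum_nm(n)<\infty$. Direct summation also gives, uniformly in $K\ge0$,
\begin{equation}\label{eq:conv}
\sum_{K\le n\le t}m(n)p(t-n)\lesssim\frac{p(t)}{\sqrt{1+K}},\qquad
\sum_{K\le n\le t-K}m(n)m(t-n)\lesssim\frac{m(t)}{\sqrt{1+K}}.
\end{equation}

\section{Paths staying above a level}\label{sec:above}
\subsection{Upper bounds}
Let $\Omega_t(L)=\{\uX_t\ge-L,\ X_t\le L\}$. The first bound is a form of the cycle lemma, see~\cite{takacs}.

\begin{lemma}\label{lem:cycle}
For $L,\beta>0$ we have $\e_i(e^{-\beta X_t};\uX_t\ge-L)\lesssim m(t)$. In particular, $\p_i(\Omega_t(L))\lesssim m(t)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:ratio} there is $\ell_0$ such that $\p_j(X_\ell\in[L+2,L+3],J_\ell=i)$ is bounded away from zero over all $i,j$ and $\ell\in[\ell_0,2\ell_0]$. For $t\ge\ell_0$ write $t=(n-1)\ell$ with such an $\ell$, and let $Y_k=X_{k\ell}$.

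Under the measure $\sum_j\p_j(\,\cdot\,;J_{n\ell}=j)$ the $n$ increments of $Y$ are cyclically exchangeable. At most $Y_n^+$ of their cyclic shifts lie in $D=\{Y_1,\dots,Y_n>1\}$. Indeed, the path gains more than one between any two consecutive such shifts, and it gains $Y_n$ around the whole cycle. Hence
\[\sum_j\e_j(e^{-\beta Y_n};D,J_{n\ell}=j)\le\frac1n\sum_j\e_j(Y_n^+e^{-\beta Y_n})\lesssim m(t).\]
Let the first step go from phase $j$ to phase $i$ and land in $[L+2,L+3]$. This bounds the left side from below by a constant times $\e_i(e^{-\beta X_t};\uX_t\ge-L)$.
\end{proof}

\begin{lemma}\label{lem:return}
Fix $L>0$ and let $T=\inf\{u\ge r:X_u<L\}$. Uniformly in $r\ge1$,
\begin{align}
\p_i(n\le T<n+1,\ \uX_T\ge-L)&\lesssim m(n),\label{eq:visit}\\
\p_i(\Omega_t(L),\ T\le t-r)&\lesssim m(t)/\sqrt r.\label{eq:return}
\end{align}
\end{lemma}
\begin{proof}
Choose $R$ with $\p_j(\sup_{[0,1]}|X|\le R)\ge1/2$ for all $j$. By the strong Markov property, the probability in~\eqref{eq:visit} is at most $2\p_i(\Omega_{n+1}(L+R))$. On the event in~\eqref{eq:return}, the increments after $T$ form a path in $\Omega_{t-T}(2L)$. Sum over $n$ and use~\eqref{eq:conv}.
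\end{proof}

\begin{lemma}\label{lem:MNC}
For each $L$, the masses given to $[n,n+1]\times[0,L]$ by $M$ and $N$ are $\lesssim m(n)$. The mass given to $[n,n+1]\times[-L,L]$ by $C$ is $\lesssim p(n)$. In particular, $U$ and $W$ are finite functions.
\end{lemma}
\begin{proof}
By~\eqref{eq:WH},
\[M_{ij}([n,n+1]\times[0,L])\,N_{jj}([0,1]^2)\le\int_n^{n+2}\p_i(\Omega_t(L+1))\D t,\]
and similarly with the roles of $M$ and $N$ exchanged. By~\eqref{eq:twice},
\[M_{jj}([0,1]^2)\,C_{jk}([n,n+1]\times[-L,L])\,N_{kk}([0,1]^2)\le\int_n^{n+3}t\,\p_j(\Omega_t(L+1))\D t.\]
Apply~\eqref{eq:diag} and Lemma~\ref{lem:cycle}.
\end{proof}

\subsection{Translation invariance}
Let $\mathcal T$ be the class of bounded Borel functions $F(a,b,y)\ge0$ with bounded support which are Lipschitz in $y$, uniformly in $(a,b)$. Write $F_z(a,b,y)=F(a,b,y+z)$. If $F$ vanishes unless $a,b,|y|\le L$, then $F(A_u,B_u,X_t)$ vanishes outside $\Omega_t(2L)$. Hence $\rho_t(F)=O(m(t))$.

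\begin{lemma}\label{lem:shift}
For $F\in\mathcal T$ and $s,z\in\R$ we have $\rho_{t+s}(F_z)-\rho_t(F)=o(m(t))$.
\end{lemma}
\begin{proof}
We may assume that $F\le1$. Let $r\sim\sqrt t$, and let $L$ be at least the above bound on the support of $F$. For paths of length $t$ define
\[\Phi^L_t[F]=F(A_r,B_{t-r},X_t)\ind{X\ge L\text{ on }[r,t-r]}\ind{J_t=j}.\]
This vanishes outside $\Omega_t(2L)$. If $|X_t|\le L$ and $X\ge L$ on $[r,t-r]$, then $A_u=A_r$ and $B_u=B_{t-r}$ for all $u\in[r,t-r]$. Hence~\eqref{eq:return} gives
\begin{equation}\label{eq:Phi}
\rho_t(F)_{ij}=\e_i\Phi^L_t[F]+o(m(t))\qquad\text{for every sufficiently large fixed }L.
\end{equation}

Let $s>0$, and let $z$ be in the support of $X_s$ on $\{J_s=o\}$ under $\p_o$. Let $\Lambda$ consist of the loops with $|X_s-z|\le\eta$ and $\sup_{[0,s]}|X|\le R$, where $R$ is so large that $\p_o(\Lambda)>0$. Let $F^+$ and $F^-$ be the supremum and the infimum of $F_{z'}$ over $|z'-z|\le\eta$. Cutting out such a loop at $v\in[r,t-r]$ does not affect the increments in the first and the last $r$ units of time. So, with the same $r$ for both lengths,
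\[\Phi^{L+R}_t[F^-](\omega^v)\le\Phi^L_{t+s}[F](\omega),\qquad\Phi^{L+R}_{t+s}[F](\omega)\le\Phi^L_t[F^+](\omega^v).\]
Lemma~\ref{lem:insert} and~\eqref{eq:Phi} now give
\[\rho_t(F^-)-o(m(t))\le\rho_{t+s}(F)\le\rho_t(F^+)+o(m(t)).\]
Since $\rho_t(F^+-F^-)\lesssim\eta\,m(t)$, we obtain $\rho_{t+s}(F)-\rho_t(F_z)=o(m(t))$.

The set of $z$ such that $\rho_t(F_z)-\rho_t(F)=o(m(t))$ for all $F\in\mathcal T$ is a closed group. As before, it equals $\R$ by (A2). The time shifts follow.
\end{proof}

\subsection{The form of the limits}
\begin{proposition}\label{prop:limit}
Every sequence tending to infinity has a subsequence $t_n$ and an associated non-negative matrix $\Gamma$, with $\tr\Gamma=1$, such that for all $F\in\mathcal T$
\begin{equation}\label{eq:limit}
\rho_{t_n}(F)/m(t_n)\to\iiint F(a,b,y)\,U(\D a)\,\Gamma\,W(\D b)\,\D y.
\end{equation}
Put $K(x,y)=U(x)\Gamma W(y)$. For all regular $f$, $x\ge0$ and $s\in\R$,
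\begin{equation}\label{eq:K}
\e_{x,i}(f(X_{t_n+s});\uX_{t_n+s}\ge0,J_{t_n+s}=j)/m(t_n)\to\int_0^\infty f(y)K_{ij}(x,y)\D y.
\end{equation}
For each $y$, the columns of $K(\cdot,y)$ are excessive.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:MNC} we may assume that $C(t_n+\D u,\D z)/p(t_n)$ converges vaguely on $\R^2$, to $C'$ say. By~\eqref{eq:trace} and Proposition~\ref{prop:ratio}, $\tr C'$ is Lebesgue measure.

Let $g\ge0$ be Lipschitz with compact support and integral one. Use $g(\cdot-t_n)$ in~\eqref{eq:twice} and divide by $p(t_n)$. By Lemma~\ref{lem:shift} the left side is $\rho_{t_n}(F)/m(t_n)+o(1)$. On the right side, the region $s+r\ge L$ contributes $O(L^{-1/2})$ uniformly in $n$. This follows from Lemma~\ref{lem:MNC} and two applications of the first bound in~\eqref{eq:conv}. Bounded convergence applies to the rest, and so
\begin{equation}\label{eq:Cprime}
\lim\frac{\rho_{t_n}(F)}{m(t_n)}=\iiint g(s+u+r)F(a,b,z-a+b)M(\D s,\D a)C'(\D u,\D z)N(\D r,\D b).
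\end{equation}
The left side does not depend on $g$, and it is unchanged when $F$ is translated in $y$. Take $g>0$ on $[0,3]$ and $F\ge1$ on $[0,1]^2\times[-1,2]$, and translate both. In view of~\eqref{eq:diag}, the mass of $C'$ on unit squares is uniformly bounded.

For $w\ge1$ let $g_w=g(\cdot/w)/w$. Apply~\eqref{eq:Cprime} to $g_w$ and to the convolution of $F$ with $g_w$ in the variable $y$. The left side is again unchanged. The right side becomes
\[\iiint F(a,b,y)\,M(\D s,\D a)\,\Gamma_w(s+r,b-a-y)\,N(\D r,\D b)\,\D y,\]
where $\Gamma_w(u',z')=\int g_w(u+u')g_w(z+z')C'(\D u,\D z)$. These matrices are uniformly bounded and have trace one. For fixed $(u',z')$ they differ from $\Gamma_w(0,0)$ by $O(1/w)$. Let $\Gamma$ be a limit point of $\Gamma_w(0,0)$ as $w\to\infty$. Dominated convergence gives~\eqref{eq:limit}, and by Lemma~\ref{lem:shift} the same limit holds at the times $t_n+s$.

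Let $f\ge0$ be continuous with compact support. The test function in~\eqref{eq:killed} lies between two members of $\mathcal T$ whose integrals in $y$ are arbitrarily close, uniformly in $(a,b)$. This proves~\eqref{eq:K} for such $f$, and Lemma~\ref{lem:cycle} extends it to regular $f$.

Finally, $Q_{t_n+s}=Q_sQ_{t_n}$, so Fatou's lemma shows that the right side of~\eqref{eq:K} is excessive for $f\ge0$. Right-continuity in $y$ gives the last claim.
\end{proof}

\section{Excessive functions}\label{sec:excessive}
\subsection{The renewal matrices}
\begin{lemma}\label{lem:indep}
If $U(\cdot)\bs a\equiv0$ for a column vector $\bs a$, then $\bs a=\bs0$. If $\bs bW(\cdot)\equiv0$ for a row vector $\bs b$, then $\bs b=\bs0$.
\end{lemma}
\begin{proof}
Apply the Markov property $r$ units of time after the start of the path, and $r$ units before its end, respectively. For bounded $B$ this gives
\begin{align*}
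M_{ij}([r,\infty)\times B)&=\e_i\,U_{J_rj}(\{a:a-X_r\in B,\ X_r-a\le\uX_r\}),\\
N_{ij}((r,\infty)\times B)&=\sum_k\int W_{ik}(\D b)\,\p_k(b+X_r\in B,\ b+\uX_r>0,\ J_r=j).
\end{align*}
So the hypotheses imply $M\bs a=0$ and $\bs bN=0$ as measures. But $M^1$ and $N^1$ are invertible.
\end{proof}

Let $e_q$ be an independent exponential time of rate $q>0$. Put $\bs a^q=qN^q\1$ and $\bs b^q=q\pii M^q$. From~\eqref{eq:WH}, \eqref{eq:rev} and~\eqref{eq:green} we get
\begin{equation}\label{eq:abel}
\begin{gathered}
\p_{x,i}(\uX_{e_q}\ge0)=(U^q(x)\bs a^q)_i,\qquad \pi_j\p^*_{y,j}(\uX_{e_q}\ge0)=(\bs b^qW^q(y))_j,\\
\bs b^qN^q=\pii,\qquad\bs b^q\bs a^q=q.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:drift}
The matrix $N^0$ is finite if and only if $X$ drifts to $-\infty$. If it does not, then for each $k$ there is $(x,i)$ with $\e_{x,i}\tau_k=\infty$.
\end{lemma}
\begin{proof}
A random walk drifting to $-\infty$ passes below each level after a number of steps with finite mean. Wald's identity then gives $\e_{x,o}\tau<\infty$ for all $x$. By~\eqref{eq:up} this extends to all initial phases, and $N^0$ is finite by~\eqref{eq:green} and~\eqref{eq:diag}.

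Conversely, let $N^0$ be finite. By~\eqref{eq:abel} and~\eqref{eq:diag}, $\bs b^q$ has a limit point $\bs b$ as $q\downarrow0$. It satisfies $\bs bN^0=\pii$ and $\pi_j\p_{y,j}^*(\uX_\infty\ge0)=(\bs bW(y))_j$. Letting $y\to\infty$, we see that $X$ is a.s.\ bounded below under $\p^*$. So the sampled walk drifts to $+\infty$ under $\p^*$, and to $-\infty$ under $\p$.

If $N^0$ is not finite, then $\e_{1,i}\tau=\infty$ for some $i$. For large $R$ we have $\min_j\p_j(\uX_1\ge-R,J_1=k)>0$. Hence $\p_{1+R,i}(\uX_{t+1}\ge0,J_{t+1}=k)\gtrsim S_t(1,i)$, and we integrate over $t$.
\end{proof}

\subsection{Classification}
\begin{proposition}\label{prop:class}
Consider the excessive functions of the form $h=U(\cdot)\bs a$ with $\bs a\ge\bs0$.
\begin{itemize}
\item[(i)] If $X$ drifts to $-\infty$, then $\bs a=N^0\bs\delta$ for some $\bs\delta\ge\bs0$. Thus $h_i(x)=\e_{x,i}\langle\bs\delta,\bs\tau\rangle$.
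\item[(ii)] Otherwise, all these functions are invariant and are multiples of a single non-zero function $V=U(\cdot)\bar{\bs a}$, where $|\bar{\bs a}|=1$. Moreover, $\bs a^q/|\bs a^q|\to\bar{\bs a}$ as $q\downarrow0$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\bs\delta^q=(N^q)^{-1}\bs a$ and $h^q=U^q(\cdot)\bs a$. Let $D^q_s(x)$ be the matrix with entries $\e_{x,i}\int_0^{s\wedge\tau}e^{-qt}\ind{J_t=j}\D t$. By~\eqref{eq:green} and the Markov property,
\[h^q-e^{-qs}Q_sh^q=D^q_s\,\bs\delta^q.\]
As $q\downarrow0$, the left side converges to $h-Q_sh$. Since $D^0_s(1)/s\to\mathbb I$ as $s\downarrow0$, the matrix $D^0_s(1)$ is invertible for small $s$. Hence $\bs\delta^q$ has a limit $\bs\delta$, and $h-Q_sh=D^0_s\,\bs\delta$ for all $s$. Letting $s\downarrow0$ gives $\bs\delta\ge\bs0$. Letting $s\to\infty$ gives $h_i(x)\ge\e_{x,i}\langle\bs\delta,\bs\tau\rangle$. By Lemma~\ref{lem:drift}, in case (i) we have $\bs a=N^0\bs\delta$. In case (ii) we have $\bs\delta=\bs0$, so that $h$ is invariant.

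For uniqueness let $\mathcal H$ be the cone of non-negative invariant functions $U(\cdot)\bs a$, now with $\bs a$ of any sign. By the definition of $M$, we have $h_i(x)=\e_i(e^{\uG}a_{\uJ};\uX\ge-x)$. The strong Markov property at the first passage below $-x$ gives
\begin{equation}\label{eq:renew}
h_i(x+y)-h_i(x)=\e_{x,i}(h(y+X_\tau,J_\tau);\tau<\infty),\qquad x,y\ge0.
\end{equation}
So each $h\in\mathcal H$ is non-decreasing, and $h_i(x+y)\le h_i(x)+\max_jh_j(y)$.

Let $h,h'\in\mathcal H$ be non-zero. By~\eqref{eq:up} all entries of $h(x_0)$ are positive. By~\eqref{eq:renew}, uniformly in $x$,
\[h_i'(x+x_0)-h_i'(x)\lesssim\p_{x,i}(X_\tau\ge-x_0,\tau<\infty)\lesssim h_i(x+2x_0)-h_i(x).\]
Summing over multiples of $x_0$ gives $h'\lesssim1+h$, and hence $h'\lesssim h+\ind{x\le x_0}$. Apply $Q_t$ and let $t\to\infty$. Since $p(t)\to0$, we obtain $h'\lesssim h$.

Let $c$ be the largest constant with $h\ge ch'$. Then $h-ch'\in\mathcal H$. If this function were non-zero, it would dominate a positive multiple of $h'$, contradicting the choice of $c$. Hence $h=ch'$.

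Finally, $h^q=U^q(\cdot)\bs a^q$ satisfies $e^{-qs}Q_sh^q\le h^q$ by~\eqref{eq:abel}. By Fatou's lemma, each limit point $\bar{\bs a}$ of $\bs a^q/|\bs a^q|$ gives an excessive function $U(\cdot)\bar{\bs a}$. By Lemma~\ref{lem:indep} this function is non-zero and the limit point is unique.
\end{proof}

\section{The ballot theorem}\label{sec:ballot}
Recall from Proposition~\ref{prop:ratio} that $\p_{x,i}(X_t\in\D y,J_t=j)$ behaves like $p(t)\pi_j\D y$.

\begin{theorem}\label{thm:ballot}
Assume that $X$ oscillates. There are non-zero, non-decreasing functions $V$ and $V^*$, invariant for $Q_t$ and $Q_t^*$ respectively, such that for all $x\ge0$, all $i,j$ and all regular $f$
\begin{equation}\label{eq:ballot}
\frac t{p(t)}\,\e_{x,i}(f(X_t);\uX_t\ge0,J_t=j)\to V_i(x)\,\pi_j\int_0^\infty f(y)V_j^*(y)\D y.
\end{equation}
Their product is given by
\begin{equation}\label{eq:norm}
V_i(x)V_j^*(y)=\lim_{q\downarrow0}\frac1q\,\p_{x,i}(\uX_{e_q}\ge0)\,\p^*_{y,j}(\uX_{e_q}\ge0).
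\end{equation}
\end{theorem}

\begin{theorem}\label{thm:drift}
Assume that $X$ is centred and drifts to $-\infty$. Every sequence of times tending to infinity has a subsequence along which~\eqref{eq:ballot} holds, for all $x,i,j,f$, with
\[V_i(x)=V_i^{\bs\delta}(x):=\e_{x,i}\langle\bs\delta,\bs\tau\rangle,\qquad V_j^*(y)=\p^*_{y,j}(\uX_\infty\ge0),\]
for some $\bs\delta\ge\bs0$ with $\pii\bs\delta=1$. For a \levy process $\delta=1$, so that~\eqref{eq:ballot} holds without passing to a subsequence.
\end{theorem}

A centred process drifting to $+\infty$ is covered by time reversal, and a non-centred process by tilting.

\begin{proof}[Proof of Theorems~\ref{thm:ballot} and~\ref{thm:drift}]
In both cases $X$ does not drift to $-\infty$ under $\p^*$. So Proposition~\ref{prop:class}(ii) provides an invariant function $V^*$, unique up to a constant. Suitably normalized, $\p^*_{y,j}(\uX_{e_q}\ge0)$ converges to $V^*_j(y)$. By~\eqref{eq:abel} and Lemma~\ref{lem:indep}, $\bs b^q/|\bs b^q|$ therefore converges to a vector $\bs b$, and we may scale $V^*$ so that
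\[(\bs bW(y))_j=\pi_jV_j^*(y).\]

Take a subsequence along which Proposition~\ref{prop:limit} holds under both $\p$ and $\p^*$. Time reversal exchanges $A_u$ with $B_{t-u}$ and $X_t$ with $-X_t$. Hence~\eqref{eq:rev} and~\eqref{eq:limit} give
\[\pi_iK_{ij}(x,y)=\pi_jK^*_{ji}(y,x).\]
The columns of $K^*(\cdot,x)$ are multiples of $V^*$ by Proposition~\ref{prop:class}(ii). So every row of $U(x)\Gamma W(\cdot)$ is a multiple of $\bs bW(\cdot)$. Lemma~\ref{lem:indep} now shows that $\Gamma=\bs a\bs b$ for a column vector $\bs a\ge\bs0$. The function $U(\cdot)\bs a$ is excessive by Proposition~\ref{prop:limit}, and $\bs b\bs a=\tr\Gamma=1$.

If $X$ oscillates, then $\bs a$ is a multiple of $\bar{\bs a}$. Using $\bs b^q\bs a^q=q$ we find
\[\Gamma=\frac{\bar{\bs a}\bs b}{\bs b\bar{\bs a}}=\lim_{q\downarrow0}\frac{\bs a^q\bs b^q}q.\]
This does not depend on the subsequence. Thus~\eqref{eq:K} gives~\eqref{eq:ballot}, and~\eqref{eq:abel} gives~\eqref{eq:norm}.

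If $X$ drifts to $-\infty$, then $N^0$ is finite and $\bs b^qN^q=\pii$. So $\bs b^q$ itself converges to a positive multiple of $\bs b$. Rescale $\bs a$ and $\bs b$ so that $\bs b=\lim\bs b^q$. Then $\bs bN^0=\pii$ and $(\bs bW(y))_j=\pi_j\p^*_{y,j}(\uX_\infty\ge0)$. By Proposition~\ref{prop:class}(i) we have $\bs a=N^0\bs\delta$, and $1=\bs b\bs a=\pii\bs\delta$.
\end{proof}

\begin{remark}
For standard Brownian motion~\eqref{eq:norm} equals $2xy$, in agreement with the exact probability $1-e^{-2xy/t}$ for the bridge. A condition such as (A2) cannot be omitted: a compensated Poisson process lives on a moving lattice, and~\eqref{eq:ballot} fails for it.
\end{remark}

\subsection{Related literature and comments}
Asymptotics of the form~\eqref{eq:ballot} are known for random walks and \levy processes in the domain of attraction of a stable law, see~\cite{vatutin_wachtel,doney,doney_rivero}. For additive functionals of a finite Markov chain, where $p(t)$ is of order $t^{-1/2}$, they were obtained in~\cite{GLL}. Those works also treat starting and end points that grow with $t$, which we do not consider. Invariant functions for MAPs were constructed through exponential times in the appendix of~\cite{DDK}.

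For one phase, $C$ is the space-time potential measure of $X$. Then~\eqref{eq:twice} is a relative of the identity of Alili and Chaumont~\cite{alili_chaumont}. Lemma~\ref{lem:insert} is modelled on the counting arguments of Chung and Erd\H os~\cite{chung_erdos} and Kesten~\cite{kesten}. The summability in~\eqref{eq:conv} is what earlier proofs draw from a local limit theorem or from a subexponential hypothesis. Proposition~\ref{prop:spread} shows that it always holds.

\section{Conditioning to stay non-negative}\label{sec:cond}
Call $(x,i)$ \emph{admissible} if for every $L$ there is $t$ with $\p_{x,i}(\uX_t\ge0,X_t\ge L)>0$. By~\eqref{eq:up} all states with $x\ge x_0$ are admissible. A non-zero, non-decreasing excessive function is positive at admissible states. Put $S(t)=S_t(x_0,o)$. Since $S_t$ decreases in $t$, \eqref{eq:up} shows that $S_t(x,i)\lesssim S(t)$ for every $(x,i)$, and $S_t(x,i)\asymp S(t)$ for admissible $(x,i)$.

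\subsection{Survival of a centred process}
Here the end point is free, and so a further estimate is required.

\begin{lemma}\label{lem:late}
If $X$ is centred, then
\[\ep_k:=\sup_{t\ge k}\frac1{S(t)}\sum_{k\le n\le t}m(n)S(t-n)\to0\qquad\text{as }k\to\infty.\]
\end{lemma}
\begin{proof}
Work with the measure $\p=\sum_i\p_i$. By~\eqref{eq:diag} there is $c_0>0$ such that $\tr(U(1)\Gamma W(1))\ge c_0$ for all non-negative $\Gamma$ of trace one. So~\eqref{eq:limit} gives, for every $z$,
\[\liminf_{n\to\infty}\tr\rho_n(\ind{a\le1,\ b\le1,\ z\le y\le z+1})/m(n)\ge c_0.\]
Fix an integer $L$, and let $z_l=(x_0+2)l$ for $l=1,\dots,L$. By~\eqref{eq:return} we can choose $r$, and then $k\ge r$, such that for all $n\ge k$ and $l\le L$
\[\p\big(\uX_n\ge-1,\ \inf\nolimits_{[r,n]}X\ge z_l-1,\ X_n\in[z_l,z_l+1]\big)\ge c_0m(n)/2.\]

Take $\ell$ from~\eqref{eq:up} for the height $x_0+2$. Let $D_{n,l}$ be the last event, together with the requirements that $X\ge z_l-x_0$ on $[n,n+\ell]$ and $X\ge z_l+2$ on $[n+\ell,t+\ell]$. For $k\le n\le t$,
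\[\p(D_{n,l})\ge c_1m(n)S(t-n),\]
where neither $c_1>0$ nor $\ell$ depends on $L$.

On $D_{n,l}$ we have $\uX_t\ge-1$ and $\inf_{[r,t]}X\in[z_l-x_0,z_l+1]$. So events with different $l$ are disjoint. Also $D_{n,l}$ and $D_{n',l}$ are disjoint when $n+\ell\le n'\le t$. Hence
\[Lc_1\sum_{k\le n\le t}m(n)S(t-n)\le(\ell+1)\,\p(\uX_t\ge-1)\lesssim S(t).\]
As $L$ is arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{prop:survival}
Let $X$ be centred. Then $\p_{x,i}(\uX_t\ge0,X_t\le L)=o(S(t))$ for all $x,i,L$. Every sequence tending to infinity has a subsequence $t_n$ such that
\[S_{t_n+s}(x,i)/S(t_n)\to h_i(x)\qquad\text{for all }x\ge0,\ i\in E,\ s\in\R,\]
where $h=U(\cdot)\bs a$ is non-zero and excessive, and $\bs a\ge\bs0$.
\end{proposition}
\begin{proof}
The term $n=\lfloor t\rfloor$ in Lemma~\ref{lem:late} shows that $m(t)=o(S(t))$. This proves the first claim, and also that $S(t)=e^{-o(t)}$. By~\eqref{eq:visit} and the strong Markov property, for integers $r\ge1$,
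\[\p_i(\uX_t\ge-x,\ X<R\text{ somewhere in }[r,t])\lesssim\ep_rS(t).\]
Suppose that $X\ge R$ on $[r,t]$, and insert there a unit loop with $\sup|X|\le R$. This preserves survival. So Lemma~\ref{lem:insert} gives
\[S_t(x,i)\le(1+\ep)S_{t+1}(x,i)+e^{-ct}+O(\ep_r)S(t).\]
Hence $S_t(x,i)-S_{t+1}(x,i)=o(S(t))$, and in particular $S(t+1)\sim S(t)$.

Let $\bs n(\D r)=N(\D r,[0,\infty))\1$. By~\eqref{eq:WH},
\[\int g(t)S_t(x,\cdot)\D t=\iint g(s+r)M(\D s,[0,x])\bs n(\D r).\]
With~\eqref{eq:diag} this gives $\bs n([t,t+1])\lesssim S(t)$. So along a subsequence $\bs n(t_n+\D r)/S(t_n)$ converges vaguely to some $\bs n'$, whose mass on unit intervals is uniformly bounded.

We proceed as in the proof of Proposition~\ref{prop:limit}, using $g(\cdot-t_n)$. The region $s\ge k$ contributes $O(\ep_k)+o(1)$ by Lemmas~\ref{lem:MNC} and~\ref{lem:late}. Hence
\[\lim S_{t_n}(x,\cdot)/S(t_n)=\iint g(s+r)M(\D s,[0,x])\bs n'(\D r).\]
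Replace $g$ by $g_w$ and let $w\to\infty$. The limit is then seen to be $U(x)\bs a$, where $\bs a$ is a limit point of $\int g_w\D\bs n'$. It equals one at $(x_0,o)$, and it is excessive by Fatou's lemma.
\end{proof}

\subsection{The conditioned process and the Yaglom limit}
We now drop the assumption that $X$ is centred. Suppose that $X$ does not drift to $+\infty$. Then $\gamma\ge0$, and under $\p^\gamma$ the process oscillates or drifts to $-\infty$. Let $V$ and $V^*$ be the functions of Theorem~\ref{thm:ballot} or~\ref{thm:drift} for $\p^\gamma$. Let $\pii^\gamma$ and $p^\gamma$ also refer to $\p^\gamma$, and put
\[H_i(x)=e^{\gamma x}v_iV_i(x).\]

\begin{theorem}\label{thm:cond}
Assume that $X$ does not drift to $+\infty$, and let $(x,i)$ be admissible.
\begin{itemize}
\item[(i)] If $\gamma>0$, then $\p_{x,i}(X_t\in\D y,J_t=j\mid\uX_t\ge0)$ converges weakly to
\[\frac1Z\,\frac{\pi_j^\gamma}{v_j}\,e^{-\gamma y}V_j^*(y)\D y,\]
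where $Z\in(0,\infty)$ is the normalizing constant. If $\gamma=0$, then $X_t\to\infty$ in conditional probability.
\item[(ii)] Suppose that there is one phase, or that $X$ oscillates under $\p^\gamma$. Then for all $s,y\ge0$ and $j\in E$,
\begin{equation}\label{eq:ratioS}
S_{t-s}(y,j)/S_t(x,i)\to e^{-\lambda s}H_j(y)/H_i(x).
\end{equation}
For every $L$ and every bounded functional $\Phi$ of the path on $[0,s]$,
\begin{multline}\label{eq:Qproc}
\e_{x,i}(\Phi;X_s\le L\mid\uX_t\ge0)\\
\to\frac{e^{-\lambda s}}{H_i(x)}\,\e_{x,i}(\Phi H(X_s,J_s);\uX_s\ge0,X_s\le L).
\end{multline}
If $X$ oscillates under $\p^\gamma$, then the limit law has mass one and the convergence on $[0,s]$ is in total variation. If $\gamma>0$, then moreover
\begin{equation}\label{eq:tail}
S_t(x,i)\sim ZH_i(x)\,e^{\lambda t}p^\gamma(t)/t.
\end{equation}
\item[(iii)] In the remaining case, every sequence of times tending to infinity has a subsequence along which~\eqref{eq:ratioS}, \eqref{eq:Qproc} and (for $\gamma>0$) \eqref{eq:tail} hold with $V=V^{\bs\delta}$, for some $\bs\delta\ge\bs0$ with $\pii^\gamma\bs\delta=1$.
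\end{itemize}
\end{theorem}
\begin{proof}
Let $\gamma>0$. For bounded continuous $f$,
\[\e_{x,i}(f(X_t,J_t);\uX_t\ge0)=e^{\lambda t+\gamma x}v_i\,\e^\gamma_{x,i}\big(f(X_t,J_t)e^{-\gamma X_t}/v_{J_t};\uX_t\ge0\big).\]
The function $f(y,j)e^{-\gamma y}\ind{y\ge0}$ is regular, so Theorems~\ref{thm:ballot} and~\ref{thm:drift} apply. By~\eqref{eq:K} the same limit holds at the shifted times. Taking $f=1$ gives~\eqref{eq:tail} and~\eqref{eq:ratioS}, along subsequences in case (iii). In the conditional law of $(X_t,J_t)$ the positive factor $V_i(x)$ cancels. What remains does not depend on the subsequence, which proves (i).

For $\gamma=0$, statement (i) and~\eqref{eq:ratioS} follow from Propositions~\ref{prop:survival} and~\ref{prop:class}.

On $[0,s]$ the conditioned law has density $\ind{\uX_s\ge0}S_{t-s}(X_s,J_s)/S_t(x,i)$. This converges pointwise. It is bounded on $\{X_s\le L\}$, because $S_t$ is monotone in the level. This gives~\eqref{eq:Qproc}. If $V$ is invariant, the limiting density has mean one, and Scheff\'e's lemma applies.
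\end{proof}

By Proposition~\ref{prop:ratio}, for $\gamma>0$ the factor $e^{\lambda t}p^\gamma(t)$ is asymptotically proportional to $\p_i(X_t\ge0)$. Thus the survival probability is then always of the order $\p_i(X_t\ge0)/t$.

\subsection{Failure of convergence with two phases}\label{sec:example}
Under $\p^\gamma$, the weight $\delta_j$ is proportional to the rate at which the conditioned process leaves for infinity from phase $j$. Different phases may be responsible for this at different time scales.

\begin{proposition}
There is a MAP with two phases for which $S_t(1,1)/S_t(1,2)$ has no limit, and neither do the conditioned laws in~\eqref{eq:Qproc}.
\end{proposition}
\begin{proof}
Let $J$ switch between the phases $1$ and $2$ at rate one, without jumps of $X$. In phase $j$ let $X$ have drift $-1$ and positive jumps with a non-zero, finite, absolutely continuous \levy measure $\nu_j$. We keep $\int y\,\nu_j(\D y)\le1/10$. Put $R(t)=S_t(1,1)/S_t(1,2)$.

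Suppose first that $\nu_j$ has no exponential moments, while the other measure $\nu_k$ has bounded support. Then $\gamma=0$, and we claim that $\delta_k=0$ in every limit. Let $T$ be the first switching time, capped at one. Then
\[S_t(1,k)=\e_{1,k}(S_{t-T}(X_T,J_T);\uX_T\ge0).\]
Iterating~\eqref{eq:up} gives $S_t(y,\cdot)\lesssim e^{cy}S(t)$ uniformly in $y$, and $X_T$ has all exponential moments. By dominated convergence,
\[V^{\bs\delta}_k(1)=\e_{1,k}(V^{\bs\delta}(X_T,J_T);\uX_T\ge0).\]
By the definition of $V^{\bs\delta}$, the two sides differ by $\delta_k\e_{1,k}(T\wedge\tau)$. This proves the claim.

Therefore $R(t)\to\e_{1,1}\tau_j/\e_{1,2}\tau_j$. From level $1$ we have $\tau\ge1$, and $\e\tau\le10/9$ by optional stopping. The mean time spent in the initial phase during $[0,1]$ is $(3-e^{-2})/4>0.7$. So the limit exceeds $0.7/(0.3+1/9)>3/2$ if $j=1$, and it is below $2/3$ if $j=2$.

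We now construct the measures inductively. Suppose that $\nu_1,\nu_2$ have bounded supports and first moments below $1/10$. Suppose also that, for $l<n$, we have $R(t_l)>3/2$ for odd $l$ and $R(t_l)<2/3$ for even $l$. Take $j\equiv n\pmod 2$, and add to $\nu_j$ an absolutely continuous measure without exponential moments. Choose its mass below $2^{-n}$, and its mass and first moment so small that all these strict inequalities persist. By the previous paragraph there is $t_n>t_{n-1}+1$ at which the next inequality holds. Finally, cut off the added measure so far out that all the inequalities are preserved.

The measures increase to limits, for which $\limsup R\ge3/2$ and $\liminf R\le2/3$. So two subsequences produce functions $H$ which are not proportional. These functions are right-continuous, and from $(1,1)$ the killed process can reach every open interval in each phase. Hence they yield different limits in~\eqref{eq:Qproc}.
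\end{proof}

\subsection{Related literature and comments}
Bertoin and Doney~\cite{bertoin_doney} obtained the conditioned limit for all oscillating random walks. For walks drifting to $-\infty$ they assumed a Cram\'er-type condition or a regularly varying tail, see also~\cite{keener}, and~\cite{hirano} for \levy processes. Yaglom limits were obtained in~\cite{iglehart} when $\gamma$ is interior to the domain of $\kappa$. They were obtained in~\cite{kyprianou_palm} under regularity assumptions on the tilted process. Denisov and Shneer~\cite{denisov_shneer} derive asymptotics such as~\eqref{eq:tail} from a subexponential hypothesis on $e^{-\lambda t}\p(X_t\ge0)/t$, and verify it for several classes of processes. Theorem~\ref{thm:cond} needs none of these conditions.

\end{document}
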